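\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\FF}{\mathbb{F}}

\title{On the number of characters and the largest Cartan eigenvalue of a block of a $p$-solvable group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a $p$-block of a finite $p$-solvable group. We prove, for every prime $p$, Wada's conjecture that the number of ordinary irreducible characters in $B$ is at most the largest eigenvalue of the Cartan matrix of $B$.
\end{abstract}

\section{Introduction and preliminaries}

Let $p$ be a prime and let $B$ be a $p$-block of a finite group $G$ with defect group $D$. We write $k(B)$ and $l(B)$ for the numbers of ordinary and of Brauer irreducible characters in $B$, and $\rho(B)$ for the largest eigenvalue of the Cartan matrix of $B$. Our purpose is to prove the following statement, conjectured by Wada \cite{W1} in 1999.

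\begin{theorem}
If $G$ is $p$-solvable, then $k(B)\le\rho(B)$.
\end{theorem}

For $p$-solvable groups $\rho(B)\le |D|$ by \cite{KW}. Hence Theorem 1 sharpens Brauer's inequality $k(B)\le|D|$ for these groups, which rests on the $k(GV)$-theorem (\cite{GMRS}, \cite{Sch}). For arbitrary $G$ one has $k(B)\le l(B)\rho(B)$ (see \cite{W1}). Theorem 1 does not extend to all groups, since the principal block of $SL(2,p)$, $p\ge5$, has $\rho(B)<4$ (\cite{KW}). The conjecture was studied for a family of solvable groups in \cite{W2}.

For a Sylow $p$-subgroup $P$ of $G$ we set
\[ s(G)=\frac1{|G|}\sum_{g\in G}|P\cap P^g|. \]
Note that $s(M)\le s(G)$ if $M$ is subnormal in $G$. After Fong's reduction we will show $k(B)\le s(G)\le\rho(B)$. The first inequality is a statement on linear groups. Denote by $k(X)$ the class number of a finite group $X$. For a finite $\FF_pH$-module $V$ put $\hat V=\Irr(V)$ and
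\[ k(H,V)=k(\hat V\rtimes H)=\sum_{v}k(C_H(v)), \]
where $v$ runs over representatives of the $H$-orbits on $V$.

\begin{theorem}
Let $H$ be $p$-solvable and let $V$ be a faithful completely reducible $\FF_pH$-module. Then the following hold.

{\rm (i)} $k(H,V)\le s(H)|V|$.

{\rm (ii)} $k(H,V)\le c_p^{(\dim V)/2}|V|$, where $c_2=5/4$, $c_3=11/9$ and $c_p=1$ for $p\ge5$.

{\rm (iii)} $k(H)\le|V|$.
\end{theorem}

Only (i) enters the proof of Theorem 1, but the induction needs (ii) and (iii) for other primes. Bounds of this kind belong to the non-coprime $k(GV)$-problem; for earlier ones see \cite{KR}, \cite{GT}, \cite{Ke} and \cite{GM}. The main difficulty is at $p=2$ and $p=3$, where $k(H,V)/|V|$ is unbounded, as the direct powers of $GL(2,p)$ show.

We prove Theorem 2 by induction on $|H||V|$, for all primes at once, and in \S\S2--3 we assume it for all smaller pairs. We treat primitive groups in \S2 (Propositions 1 and 2). In \S3 we reduce to subgroups of $GL(2,2)^n$ and $GL(2,3)^n$ (Proposition 5), and these are handled in \S4 (Proposition 6). The classification of finite simple groups is used through the quoted results.

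Our references for characters and for solvable linear groups are \cite{Is} and \cite{MW}. The $k(GV)$-theorem states that $k(H,V)\le|V|$ if $H$ is a $p'$-group acting faithfully on $V$. We write $V^S$ for the space of fixed points of $S\subseteq H$, and $y_p$ for the $p$-part of $y$. By Gallagher \cite{Ga}, $k(X)\le|X:Y|k(Y)$ for $Y\le X$. If moreover $Y$ is normal and $\theta\in\Irr(Y)$ has stabilizer $X_\theta$, then at most $k(X_\theta/Y)$ irreducible characters of $X$ lie over $\theta$.

Suppose that $g$ normalizes $X$. The number $k_g(X)$ of $g$-invariant irreducible characters of $X$ equals the number of $X$-classes in the coset $gX$, that is,
\begin{equation}
k_g(X)=\frac1{|X|}\,\big|\{(x,y)\in gX\times X \mid xy=yx\}\big|.
\end{equation}
If $g\in H$ normalizes $C\le H$, we put $k_g(C,V)=k_g(\hat VC)$. The classes lying over the class of $x\in gC$ correspond to the $C_C(x)$-orbits on $\Irr(V^x)$. Hence
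\begin{equation}
k_g(C,V)=\frac1{|C|}\sum_{x\in gC}\ \sum_{y\in C_C(x)}|V^{\langle x,y\rangle}|.
\end{equation}
Let $Y$ be a $g$-invariant normal subgroup of $X$ and $\bar X=X/Y$. Let $k_{x,y}(Y)$ be the number of irreducible characters of $Y$ fixed by both $x$ and $y$. Then
\begin{equation}
k_g(X)\le\frac1{|\bar X|}\sum_{(\bar x,\bar y)}k_{x,y}(Y)\le k_g(\bar X)\max_{x\in gX}k_x(Y),
\end{equation}
where $(\bar x,\bar y)$ runs over the commuting pairs in $g\bar X\times\bar X$. Indeed, the number of commuting pairs in $xY\times yY$ is $|Y|$ times the trace of $y$ on the space of $Y$-class functions on $xY$. This space is a direct sum of lines indexed by the $x$-invariant irreducible characters of $Y$, and $y$ permutes these lines.

In particular, if $V=U\oplus W$ with $U$ and $W$ invariant under $C$ and $g$, then
\begin{equation}
k_g(C,V)\le k_g(C/C_C(U),U)\,\max_{x\in gC}k_x(C_C(U),W).
\end{equation}

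For $H\le GL(V)$ we put $\Sigma=\sum_u|V^u|$, where $u$ runs over representatives of the classes of non-trivial $p$-elements of $H$.

\begin{lem}
Let $H$ be a $p$-solvable subgroup of $GL(V)$ with Hall $p'$-subgroup $K$.

{\rm (i)} At most $\Sigma$ classes of $\hat VH$ have a $p$-singular image in $H$, and $k(H,V)\le k(K,V)+\Sigma$.

{\rm (ii)} If a $p$-subgroup $Q$ of $H$ normalizes a $p'$-subgroup $N$, then $Q$ fixes at most $|V^Q|$ irreducible characters of $\hat VN$.
\end{lem}

\begin{proof}
By Thompson's $A\times B$ lemma, a $p'$-subgroup centralizing a $p$-subgroup $Q$ is faithful on $V^Q$.

(i) Let $u$ be a $p$-element and $K_u$ a Hall $p'$-subgroup of $C_H(u)$. Consider the classes of $\hat VH$ whose image has $p$-part conjugate to $u$. Their number is the number of $C_H(u)$-orbits of pairs $(x,v)$ with $x\in C_H(u)$ $p$-regular and $v\in V^{\langle u,x\rangle}$. Every orbit contains a pair with $x\in K_u$. So this number is at most $k(K_u,V^u)\le|V^u|$.

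(ii) The irreducible characters of $\hat VN$ correspond to the $N$-orbits of pairs $(v,\theta)$ with $\theta\in\Irr(C_N(v))$. By Glauberman's lemma and correspondence (\cite{Is}, Chapter 13), exactly $k(C_N(Q),V^Q)\le|V^Q|$ of them are $Q$-invariant.
\end{proof}

\begin{lem}
Let $H$ be a $p$-solvable subgroup of $GL(V)$ with Sylow $p$-subgroup $P\ne1$. Let $\kappa$ be the largest class number of a $p'$-subgroup of $\bar H=H/O_{p'}(H)$. Each of the following conditions implies $k(H,V)\le|V|$.

{\rm (i)} $(2\kappa+1)\Sigma\le|V|$.

{\rm (ii)} $|V:V^u|\ge2|P|^2$ for all $u\in P\setminus\{1\}$.

{\rm (iii)} $|P|=p$ and $|V:V^P|\ge p^2$.
\end{lem}

\begin{proof}
Let $K$ be a Hall $p'$-subgroup of $H$. Put $X=\hat VH$, $L=\hat VK$ and $Y=\hat VO_{p'}(H)$. Let $c+1\ge2$ be the number of $(L,L)$-double cosets in $X$. In each $X$-orbit on $\Irr(Y)$ choose $\xi$ such that $L_\xi/Y$ is a Hall $p'$-subgroup of $X_\xi/Y$.

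By \cite{Ga}, the number $k_\xi$ of irreducible characters of $X$ over $\xi$ is the number of $\xi$-good classes of $X_\xi/Y$. Let $l_\xi\le\kappa$ be the number of $p$-regular ones among them. Decomposing the class functions of $X$ supported on the $p$-singular cosets of $Y$ according to the orbits on $\Irr(Y)$, we get $\sum_\xi(k_\xi-l_\xi)\le\Sigma$ from Lemma 1(i).

Let $h_\xi$ be the number of irreducible characters of $L$ lying over $X$-conjugates of $\xi$. Then $\sum_\xi h_\xi=k(K,V)\le|V|$. At least $l_\xi$ of these characters lie over $\xi$, and every further $L$-orbit of conjugates of $\xi$ gives at least one more.

If $X_\xi/Y$ is a $p'$-group, then $X_\xi\le L$, and so $h_\xi\ge l_\xi+c$ and $k_\xi=l_\xi$. Otherwise $k_\xi-l_\xi\ge1$, because every $p$-element is $\xi$-good. To see this, note that $\xi$ comes from a character of a $p'$-subgroup of $H$, and this character has canonical extensions to $p$-elements. In both cases
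\[ l_\xi\le\frac{\kappa}{\kappa+c}\,h_\xi+\frac{c\kappa}{\kappa+c}\,(k_\xi-l_\xi). \]
Summing over $\xi$, we see that $k(H,V)\le|V|$ whenever $(\kappa+c+c\kappa)\Sigma\le c|V|$.

This condition follows from (i). The $p'$-subgroups of $\bar H$ are faithful on the Frattini quotient of $O_p(\bar H)$, so $\kappa<|P|$ by the $k(GV)$-theorem. Hence (ii) implies (i). In case (iii), $\bar H=C_p\rtimes C_\kappa$, and $c=(p-1)/\kappa$ is the number of classes of non-trivial $p$-elements. So $\Sigma=c|V^P|$, and $\kappa+c+c\kappa\le2p-1<p^2$.
\end{proof}

Set $w(2)=3$ and $w(m)=m^2$ for $m\ne2$. For a permutation $t$, let $w(t)$ be the product of the numbers $w(m)$ over the lengths $m$ of its cycles. As in Kn\"orr \cite{Kn}, the next lemma bounds a class number by the norm of a class function all of whose multiplicities are non-zero.

\begin{lem}
For every subgroup $T$ of $S_n$ we have $k(T)\le\frac1{|T|}\sum_{t\in T}w(t)$.
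\end{lem}

\begin{proof}
Let $a_1=1$, let $a_2=\omega$ be a primitive cube root of unity, and let $a_3,a_4,\dots$ be indeterminates. Put $z_m=\sum_{j\mid m}j\,a_j^{m/j}$. Thus $z_1=1$ and $z_2=\sqrt{-3}$. Let $\zeta(t)$ be the product of the $z_m$ over the cycle lengths of $t$.

The multiplicities of $\zeta$ on $S_n$ are the Schur functions evaluated at the power sums $z_m$. Since
\[ \exp\Big(\sum_m z_mX^m/m\Big)=\prod_j(1-a_jX^j)^{-1}, \]
they lie in $R=\mathbb Z[\omega][a_3,\dots,a_n]$. Hence $c_\chi=(\zeta|_T,\chi)\in R$ for $\chi\in\Irr(T)$.

We regard $c_\chi$ as a polynomial in $z_3,\dots,z_n$. By the integrality of central characters, its constant term is $\frac{\chi(1)}{|T|}(1+\sqrt{-3}\,\alpha)$ with $\alpha$ an algebraic integer. So $c_\chi\ne0$. Let $b\prod z_m^{e_m}$ be its leading term in the lexicographic order with $z_n>\dots>z_3$. Then its leading coefficient as a polynomial in the $a_m$ is $b\prod m^{e_m}$. This is a non-zero element of $\mathbb Z[\omega]$, so it has absolute value at least $1$. Therefore the mean of $|c_\chi|^2$ over the torus $|z_m|=m$ $(m\ge3)$ is at least $1$. On this torus
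\[ \sum_\chi|c_\chi|^2=\frac1{|T|}\sum_{t\in T}|\zeta(t)|^2=\frac1{|T|}\sum_{t\in T}w(t). \qedhere \]
\end{proof}

\section{Primitive linear groups}

As in the treatment of induced modules in \cite{GMRS} and \cite{Ke}, we need to count characters fixed by an element which permutes summands cyclically. Let $L\le GL(U)$ be $p$-solvable and $m\ge2$. An \emph{$m$-cycle} of $L$ is a pair $(x,C)$, where $x\in L\wr S_m$ maps to a cycle of length $m$ and $C$ is an $x$-invariant subgroup of $L^m$. We denote by $J$ the projection of $C$ to the first factor, and by $N\unlhd J$ the intersection of $C$ with that factor.

We call $L$ \emph{thin} if
\[ k_x(C,U^m)\le|U|^m/w(m) \]
for all $m\ge2$ and all $m$-cycles with $J$ subnormal in $L$.

Put $\sigma(L)=\sum_{y\in L}|U^y|$, which is $|L|$ times the number of $L$-orbits on $U$. Let $k^*(L)$ be the largest class number of a subgroup of $L$.

\begin{lem}
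Let $(x,C)$ be an $m$-cycle of $L$.

{\rm (i)} $k_x(C,U^m)\le\sigma(J)$ and $k_x(C)\le|J|$. In particular $L$ is thin if $|U|\ge3$ and $\sigma(L)\le|U|^2/3$.

{\rm (ii)} $k_x(C,U^m)\le k^*(L)^{m-1}k(N,U)$. If $m=2$, then $k_x(C,U^2)\le k(J/N)k(N,U)$ and $k_x(C)\le k(J/N)k(N)$.

{\rm (iii)} If $m=p$ and $K$ is a normal $p'$-subgroup of $L$, then $k_x(C,U^p)\le\sum_{yK\in L/K}|U^{y_p}|$.
\end{lem}

\begin{proof}
An element of $C$, or a vector of $U^m$, which is fixed by an element of $xC$ is determined by its first coordinate. So (i) follows from (1) and (2).

For (ii), let $N_i$ be the intersection of $C$ with the $i$-th factor, and apply (3) with $Y=\prod_i\hat UN_i$. Here $k_{x'}(Y)\le k(N,U)$ for $x'\in xC$. The group $C/\prod N_i$ is a section of $L^{m-1}$, and it is isomorphic to $J/N$ if $m=2$.

For (iii), apply (3) with $Y=\hat U^p(C\cap K^p)$. In a commuting pair $(\bar x',\bar y)$, the element $\bar y$ is determined by $\bar x'$ and the coset $y_1K$ of its first coordinate. A Sylow $p$-subgroup $Q$ of $\langle x',y\rangle(C\cap K^p)$ is transitive on the $p$ summands and contains a conjugate of $y_p$. So $Q$ fixes at most $|U^{(y_1)_p}|$ vectors, and Lemma 1(ii) applies.
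\end{proof}

For the rest of this section $H$ is a $p$-solvable irreducible primitive subgroup of $GL(V)$, with Sylow $p$-subgroup $P$. We recall its structure (cf.\ \cite{MW}, Chapter I).

Let $Z$ be a maximal abelian normal subgroup of $H$; it is cyclic. The group $F=F^*(C_H(Z))$ is a $p'$-group with $C_H(F)=Z$. It is the central product of its Fitting subgroup $F_0$ and its components. The group $F_0/Z$ is abelian, and commutation is non-degenerate on each of its $H$-invariant subgroups. So it is a completely reducible $H$-module of order $e^2$, where $e=\prod_r r^{m_r}$, and each prime divisor $r$ of $e$ divides $|Z|$. An element of $H$ which centralizes $Z$ and $F/Z$ lies in $F_0$.

The centre of the algebra spanned by $F$ is a field $\FF$. We put
\[ q=p^f=|\FF|,\qquad d=\dim_\FF V,\qquad A=C_H(\FF). \]
Then $|H:A|$ divides $f$. By the \emph{factors} of $F$ we mean its components and the non-abelian Sylow subgroups of $F_0$. The $i$-th factor spans a full matrix algebra over $\FF$ of some degree $d_i\ge2$, and $\prod d_i$ divides $d$. If $F$ has no components, then $\FF=\FF_p(Z)$ and $A/F\le\prod_rSp(2m_r,r)$. If $F=Z$, then $d=1$ and $H\le\Gamma L(1,q)$.

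Components occur only for odd $p$. We use the following facts on a simple $p'$-group $S$, which come from the classification and \cite{LS}. If $p=3$, then $S$ is a Suzuki group. If $p\ge5$ divides $|{\rm Out}(S)|$, then $S$ is of Lie type and the $p$-part of ${\rm Out}(S)$ consists of field automorphisms. In both cases the degree $\delta$ of a non-trivial projective representation of $S$ in characteristic $0$ or $p$ satisfies
\begin{equation}
\delta\ge14\ \ (\delta\ge31\text{ if }p\ge5),\qquad |{\rm Out}(S)|_p\le\delta/4,\qquad|{\rm Aut}(S)|\le3^{3\delta/4}.
\end{equation}

\begin{lem}
Let $p$ be odd and $F\ne Z$. Put $\varepsilon=1/2$ if $p\ge5$ or $F/Z$ is a $2$-group, and $\varepsilon=1/4$ otherwise.

{\rm (i)} $|V:V^u|\ge|V|^\varepsilon$ for all $u\in P\setminus\{1\}$.

{\rm (ii)} If $p\ge5$ and $|P|\ge p^2$, or if $p=3$ and $H$ is not solvable, then $2|P|^2\le|V|^\varepsilon$.
\end{lem}

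\begin{proof}
(i) We may assume that $u$ has order $p$. If $u\notin A$, then $|V^u|=|V|^{1/p}$. So let $u\in A$, and let $\theta\in\Irr(F)$ be the Brauer character of an irreducible $\FF F$-constituent of $V$.

The canonical extension of $\theta$ to $F\langle u\rangle$ is afforded by a lattice over an unramified extension of $\mathbb Z_p$. Its reduction is the only composition factor of $V$ as an $\FF F\langle u\rangle$-module. Let $m_0$ and $m_1$ be the multiplicities of $1$ and of a primitive $p$-th root of unity as eigenvalues of $u$ on the lattice. Then the fixed space of $u$ on the reduction has dimension at most $m_0+m_1$.

The trace $\tau=m_0-m_1$ is, up to sign, the degree of the Glauberman correspondent of $\theta$. By Geck's theorem \cite{Ge} it divides $\theta(1)$. Now $\theta(1)/\tau\equiv1\pmod p$, and $\tau\ne\theta(1)$ because $u$ does not centralize $F$. So $\tau\le\theta(1)/(p+1)$, and
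\[ m_0+m_1=\frac{2\theta(1)+(p-2)\tau}{p}\le\frac{3\theta(1)}{p+1}. \]

It remains to consider $p=3$ with $F/Z$ a $2$-group. As $[F/Z,u]$ is non-degenerate, it contains an element $xZ$ with $[x,x^u]=-1$. Then $\langle u,u^x\rangle$ contains $-1$, and hence $V^u\cap V^{u^x}=0$.

(ii) If $a$ is the order of $r^2$ modulo $p$, then
\[ |Sp(2m,r)|_p\le\big(\sqrt3\,(r^a+1)\big)^{m/a}\le r^{2.4m}. \]
Also $(t!)_p\le\sqrt3^{\,t-1}$ for $t\ge1$. Since $P\cap A$ is faithful on $F/Z$, (5) gives $|P\cap A|\le d^{2.4}$. If $p=3$ and there is a component, it gives $|P\cap A|\le3.5\,(d/14)^{2.4}$. Moreover $|P:P\cap A|$ divides $f$.

Let $p\ge5$. If $|P\cap A|\le p$, then $p\mid f$ and $2p^2f^2\le q\le|V|^{1/2}$. If $d\ge19$, then $2f^2d^{4.8}\le q^{d/2}$. If $d\le18$ and $|P\cap A|\ge p^2$, then $e=16$ and $|P\cap A|=25$, and the claim holds again.

Let $p=3$. If there is a component, then $d\ge14$ and $24.5f^2(d/14)^{4.8}\le q^{d/4}$. Otherwise $A/F$ involves a Suzuki group. If $e$ is a power of $2$, then $e\ge64$ and $2f^2d^{4.8}\le q^{d/2}$. If not, then $e\ge25$, $q\ge27$ and $2f^2d^{4.8}\le q^{d/4}$.
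\end{proof}

\begin{prop}
If $|V|\ne4,9$, then $k(H,V)\le|V|$.
\end{prop}

\begin{proof}
We may assume $P\ne1$. Suppose first that $F=Z$. Then $P$ is cyclic, say of order $p^a$, and has a normal complement. By (3) and Lemma 1(ii),
\[ k(H,V)\le p^{-a}\Big(q+\sum_{j=1}^a(p^{2j}-p^{2j-2})\,q^{1/p^j}\Big). \]
This is at most $q$, because $p^{j-1}(p+1)q^{1/p^j}\le q$ for $q\ne4$.

Now let $F\ne Z$. For $p\ge5$ we have $|V|\ge p^3$, as $H$ does not contain $SL(2,p)$, and Lemmas 2 and 5 give the result. They also give it if $p=3$ and $H$ is not solvable, or if $p=|P|=3$ and $F/Z$ is a $2$-group. So we assume that $p\le3$, that $H$ is solvable, and that we are not in the last case.

Let $\Omega=\sum(|V^{\langle x,y\rangle}|-1)$, the sum being over the commuting pairs in $F$. By (2) and (3),
\begin{equation}
k(H,V)\le k(H/F)\,k(F,V)=k(H/F)\big(k(F)+\Omega/|F|\big).
\end{equation}
If $x,y$ commute and $a=|\langle x,y\rangle Z:Z|$, then $\langle x,y\rangle Z$ has $a$ eigenspaces, each of dimension $d/a$. So the pairs in $xZ\times yZ$ contribute at most $a(|V|^{1/a}-1)$ to $\Omega$.

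Let $r$ be the least prime divisor of $e$, and let $f'$ be the degree of $\FF$ over the field of $r$-th roots of unity. Then $f'\le|Z|/r$, and the kernel of $H/F$ on $F/Z$ has order at most $f'$. Theorem 2(iii), applied successively to the Sylow subgroups of $F/Z$, gives $k(H/F)\le f'e^2$. Hence
\begin{equation}
k(H,V)\le\Omega/r+f'e^2k(F)\le|V|/r+e^4\big(|V|^{1/r}+f'q\big).
\end{equation}
The right hand side is at most $|V|$ except in the following cases.
\begin{align*}
p=2:\quad(e,|V|)={}&(3,2^6),\ (9,2^{18}),\ \text{or }(3,2^{12})\text{ with }q=16;\\
p=3:\quad(e,|V|)={}&(4,3^4),\ (4,3^8),\ (8,3^8),\ (8,3^{16}),\ (16,3^{16}),\\
&\text{or }(2,3^6)\text{ with }q=27.
\end{align*}

In the cases $(3,2^{12})$, $(9,2^{18})$, $(8,3^{16})$ and $(16,3^{16})$ we separate the pairs with $a=r$ from those with $a=r^2$. This gives $\Omega\le\frac32|V|$, and the first inequality in (7) suffices.

In the case $(2,3^6)$ we have $|Z|=26$, $k(F)=65$, $\Omega\le1196$ and $k(H/F)\le9$. So (6) gives $k(H,V)\le689$.

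In the case $(4,3^8)$, the group $A/F$ is a solvable subgroup of $S_6$ of order divisible by $9$. So it lies in $S_3\wr C_2$, and $k(A/F)\le9$. Here $\Omega\le17091$ and $k(F)\le68$, and (6) gives $k(H,V)\le18\cdot68+9\Omega/32<3^8$.

Three cases remain.

\emph{Case $(8,3^8)$.} Here $F$ is extraspecial, $k(F)=65$ and $\Omega\le43520$, so $k(F,V)\le405$. The group $H/F$ is a solvable subgroup of $O^+(6,2)\cong S_8$ or of $O^-(6,2)\cong SO(5,3)$. It has no non-trivial normal $2$-subgroup and its order is divisible by $9$, so it normalizes a non-trivial $3$-subgroup. Thus it lies in $S_3\times S_5$, in $(S_3\wr C_2)\times C_2$, or in a parabolic subgroup of order $1296$. A Hall $3'$-subgroup of $H/F$ therefore lies in $C_2\times AGL(1,5)$ or in a non-abelian group of order $16$, and has at most $10$ classes. Since $P\le C_3\wr C_3$, we have $k(P)\le27$. Lemmas 1(i) and 5(i) give $k(H,V)\le4050+26\cdot81<3^8$.

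\emph{Case $(4,3^4)$.} Here $F\cong2^{1+4}_+$ and $C_3^2\le H/F\le S_3\wr C_2$, so $k(H/F)\le9$. Theorem 2(ii) gives $k(H/Z)\le25$, and hence $k(H)\le34$. On the non-zero vectors $F$ has one regular orbit and six orbits of length $8$. The regular orbit contributes at most $9$ to $\sum_vk(C_H(v))$. The other six correspond to the totally singular planes of $F/Z$ and form at most two $H$-orbits. For these, $C_H(v)$ has a subgroup $A_4$ of index at most $4$. Thus $k(H,V)\le34+9+2\cdot16<81$.

\emph{Case $(3,2^6)$.} Here $F\cong3^{1+2}_+$ and $H/F\le GL(2,3)$. Theorem 2(ii) gives $k(H/Z)\le11$. Subgroups of $SL(2,3)$ have at most $7$ classes, so $k(H)\le25$. On the non-zero vectors $F$ has one regular orbit, which contributes at most $8$. It also has four orbits of length $9$, corresponding to the lines of $F/Z$. For any subgroup of $GL(2,3)$, the class numbers of the stabilizers of representatives of its orbits on lines add up to at most $10$. Thus $k(H,V)\le25+8+3\cdot10<64$.
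\end{proof}

\begin{prop}
Suppose that $p\le3$ and $|V|>4$, or that $p\ge5$ and $P\ne1$. Then $H$ is thin.
\end{prop}

\begin{proof}
(a) Suppose that $F$ has a component. By Lemmas 1(i) and 5, $k(N,V)\le2|V|$ for every $N\le H$. So by Lemma 4(ii) it suffices to show $6k^*(H)\le|V|$.

Assume first that $p\ge5$ and $P$ centralizes $F/Z$. Then $P\cap A=1$, $p\mid f$ and $[A,P]\le F_0$. Hence $[A,P]=[A,P,P]\le Z$, so $A=ZC_A(P)$. The $p'$-group $C_A(P)$ is faithful on $V^P$, and $|V^P|\le|V|^{1/5}$. By the $k(GV)$-theorem, $k^*(H)\le fq|V|^{1/5}\le|V|/6$. We now exclude this case.

If $F$ has only one factor, then (5) applies to it, and $|H|\le f(q-1)3^{3d/4}\le q^d/6$.

Suppose that $F$ has at least two factors, and put $d'=\sum d_i\le d/2+2$. A $p'$-subgroup $K$ of $A$ acts, with kernel $K\cap Z$, on the direct sum of the matrix algebras spanned by the factors. So $K/(K\cap Z)$ is a quotient of a $p'$-subgroup of $GL(d',q)$, and $k(K)\le q^{d'+1}$. Therefore $k^*(H)\le f|P|q^{d'+1}$.

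If $p=3$, then $d\ge28$, so $d'+1\le3d/4-4$. If $p\ge5$, then $P$ acts non-trivially on $F/Z$. This forces $d\ge16$, or else $p=5$ and $d=12$ with factors of degrees $4$ and $3$. So $d'+1\le3d/4-1$. In all these cases $|P|\le q^{d/4}/\sqrt2$, by Lemma 5(ii) or because $|P|=p$. Hence $6k^*(H)\le q^d$.

(b) Suppose that $F=Z$. Then $\sigma(H)\le2f(q-1)$, which is at most $q^2/3$ unless $q=8$, $9$ or $16$. For $q=8$ and $q=16$ this bound still suffices when $m\ge3$. When $m=2$, Lemma 4(iii) gives the bounds $8$ and $24$. The case $q=9$ is included in (e).

(c) Suppose that $F=F_0\ne Z$. Counting fixed vectors as in the proof of Proposition 1, we get
\begin{equation}
\sigma(H)\le|H:F|\,\sigma(F)\le f|A:F|\big(|V|+2(e^2-1)|V|^{1/2}+(q-1)e^2\big).
\end{equation}
We compare this with $|V|^2/3$.

Let $p\ge5$, or let $p=3$ and $H$ be non-solvable. We have
\[ |A:F|\le\prod_r|Sp(2m_r,r)|\le e^{1+2\log_2e}. \]
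This suffices for $p=3$, where $e\ge64$, or $e\ge25$ and $q\ge27$. For $p\ge5$ it suffices if $p\mid f$ or $e\ge17$. Otherwise $p$ divides $|A:F|$, so $e=4$ or $e\ge8$, and $A/F$ is a proper subgroup of the product. If $e=4$, then $p=5$ and $|A:F|\le20$. If $e=8$, then $|A:F|\le51840$. For $9\le e\le16$, half the order of the product is a sufficient bound. In each case (8) is at most $|V|^2/3$.

Let $p\le3$ and $H$ be solvable. Then $|A:F|\le6$ if $e=2$. In general $|A:F|\le e^{9/2}/2$ by the theorem of P\'alfy and Wolf (\cite{MW}, Theorem 3.5). So (8) is at most $|V|^2/3$ unless
\[ (e,|V|)=(8,3^8),\ (3,2^6),\ (4,3^4)\ \text{or}\ (2,3^2). \]

In the case $(8,3^8)$, either $\sigma(F)=12288$ and $H/F\le S_8$, or $\sigma(F)=11008$ and $H/F\le SO(5,3)$. Solvable subgroups of these groups have order at most $1152$ and $1296$ respectively. So $\sigma(H)\le3^{15}$.

In the case $(3,2^6)$, we have $\sigma(H)\le48\cdot162$, which suffices for $m\ge3$. For $m=2$, Lemma 4(iii) with $K=F$ gives the bound $9\cdot64+39\cdot16<64^2/3$.

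(d) Let $(e,|V|)=(4,3^4)$. Then $H/F$ lies in $S_3\wr C_2$ or in $S_5$, and $\sigma(F)\le256$. The bound $\sigma(H)\le72\cdot256$ suffices for $m\ge3$. For $m=2$ we need $k_x(C,V^2)\le2187$.

By Lemma 4(i) we may assume $|JF:F|\ge9$. Since $O_2(JF/F)=1$, the group $JF/F$ has a normal subgroup $C_3^2$ or $C_5$, and this has no non-zero fixed point on $F/Z$. As $J$ is subnormal, it follows that $F\le J$. Theorem 2(ii) gives $k(J/Z)\le25$.

If $N=1$, then $k_x(C)\le k(J)\le50$, and (2) gives the bound $81+27\cdot49$. If $N\ne1$, then $Z\le N$, and we use Lemma 4(ii). When $N$ is a $3'$-group it gives $25\cdot81$. When $F\le N$ it gives $9(81+8\cdot9)$, by Lemmas 1(i) and 5(i). In the remaining case $N\cap F\cong Q_8$, $|N|_3=3$, and $J/N$ has a subgroup $A_4$ of index at most $4$. This gives $16(81+2\cdot9)$. All these bounds are less than $2187$.

(e) Let $|V|=9$. For $m\ge4$ the bound $\sigma(H)\le96$ suffices. For $m=3$, Lemma 4(iii) gives $4\cdot9+2\cdot3\le81$. For $m=2$ we need $k_x(C,V^2)\le27$.

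The group $J$ is a $2$-group or contains $SL(2,3)$. Proper subgroups of the semidihedral group $SD_{16}$ have $\sigma\le24$. So we may assume that $J$ is $SD_{16}$, $SL(2,3)$ or $GL(2,3)$. If $|N|\ge4$, then $k(J/N)k(N,V)\le24$.

If $|N|=2$, we use the first inequality in (3) with $Y=(\hat VN)^2$. There are at most $5$ classes of elements $\bar x$, and each contributes at most $k(N,V)=6$. If there are $5$, then $J/N$ is $D_8$ or $S_4$ and $x$ induces an inner automorphism on it. One class is then central, and it contributes at most $3$ because $J$ has three orbits on $\Irr(\hat VN)$. So the total is at most $27$.

If $N=1$, we use (2). The terms with $y=1$ have mean less than $9$, since $C$ is non-abelian and so $xC$ does not consist of involutions. The central involution of $C$ gives the term $1$, and every other term is at most $3$. As $k_x(C)\le8$, we obtain $k_x(C,V^2)<9+1+3\cdot6=28$.
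\end{proof}

\section{Imprimitive linear groups}

\begin{lem}
Let $T$ be a $p$-solvable primitive permutation group of degree $n\ge2$. Suppose that $p\le3$ or that $p$ divides $|T|$. Then $|T|\le2^n$ unless $n=4$. If $p\ge5$, then $|T|\le2^n/3$ unless $n=5$ and $T\le AGL(1,5)$, or $n=8$ and $T\le A\Gamma L(1,8)$.
\end{lem}

\begin{proof}
If $n\le24$, then $T$ is solvable. Its order is at most $n(n-1)$ for $n$ prime, and at most $168$, $432$, $1152$ for $n=8$, $9$, $16$.

Let $n\ge25$. By \cite{Ma}, Theorem 1.1, either $|T|<n^{1+\lfloor\log_2n\rfloor}\le2^n/3$, or $A_m^j\le T\le S_m\wr S_j$ with $n\ge m^j$. In the latter case our hypothesis forces $j\ge3$, and then $(m!)^jj!\le2^n/3$.
\end{proof}

In the next two propositions $L_0\le GL(U_0)$, $U=U_0^n$, and $T$ is a primitive group of degree $n\ge2$. We let $L$ be a $p$-solvable subgroup of $L_0\wr T$ which maps onto $T$.

\begin{prop}
The group $L$ is thin in each of the following cases.

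{\rm (i)} $p=3$ and $|U_0|=3$.

{\rm (ii)} $p=2$ and $|U_0|=4$.

{\rm (iii)} $p\ge5$, $L_0$ is a $p'$-group and $p$ divides $|T|$.
\end{prop}

\begin{proof}
(i) Let $c(t)$ be the number of cycles of $t$. Then
\[ \sigma(L)\le\sigma(C_2\wr T)=2^n\sum_{t\in T}2^{c(t)}. \]
This is at most $2^n(n+1)!$, and for $n\ge5$ it is at most $4^n(2^n+1)/2$ by Lemma 6. So $\sigma(L)\le9^n/3$ for all $n\ge2$.

For (ii) and (iii), let $(x,C)$ be an $m$-cycle of $L$ and put $C_0=C\cap L_0^{mn}$. By (3),
\[ k_x(C,U^m)\le k_x(C/C_0)\max_{y\in xC}k_y(C_0,U^m), \]
and $k_x(C/C_0)\le|T|$ by Lemma 4(i). The cycles of $y$ on the $mn$ summands have lengths divisible by $m$, and by (4) we may estimate them separately.

(ii) By Lemma 4, a cycle of length $2$ contributes a factor at most $6$, and a longer cycle a factor at most $\sigma(S_3)=12$. For $m\ge3$ we get $12^n|T|\le64^n/9$. For $m=2$ we get $6^n|T|\le16^n/3$ unless $n=4$. If $n=4$ and $m=2$, then $k_x(C/C_0)\le12$ by Lemma 4(ii), and $12\cdot6^4\le16^4/3$.

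(iii) We claim $k_y(C_0,U^m)\le|U|^m/m^n$. On a cycle of length $mj$ we may replace $y$ by $y^j$, which has $j$ cycles of length $m$ there. So by (4) it suffices to prove the bound $|U_0|^m/m$ for a single cycle of length $m$. If $p\mid m$, Lemma 1(ii) gives the stronger bound $|U_0|^{m/p}$. If $p\nmid m$, we replace $y$ by its $p'$-part. Each invariant character has at least $m$ extensions when $y$ is adjoined, and the $k(GV)$-theorem gives the claim.

It remains to show $k_x(C/C_0)\le m^n/w(m)$. This follows from Lemma 6, unless $m=2$ and $n=5$ or $8$. For $n=8$, Lemma 4(ii) gives $k_x(C/C_0)\le8^2<2^8/3$. For $n=5$, apply (3) to the normal Sylow $5$-subgroup of $C/C_0$. Each $\bar x$ occurs in at most four commuting pairs. The term with $\bar y=1$ is at most $5$ and the others are $1$. So $k_x(C/C_0)\le8<2^5/3$.
\end{proof}

\begin{prop}
If $p$ is odd and $L_0$ is a $p'$-group, then $k(L,U)\le|U|$.
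\end{prop}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $L$. We may assume $P\ne1$. Let $u\in P$ have order $p$, and let $M$ be a minimal normal subgroup of $T$.

We claim that $u$ fixes at most $n/p$ points. This is clear if $M$ is a $p$-group. Otherwise $M$ is a $p'$-group. By coprime action the number of fixed points is $|C_M(u):C_{M_1}(u)|$ for a $u$-invariant point stabilizer $M_1$. This is a proper divisor of $n$ which is congruent to $n$ modulo $p$, and the claim follows. Hence
\[ |U:U^u|\ge p^{\,n(1-1/p)^2}. \]

If $p\ge5$, then $|P|\le p^{n/4}$ and Lemma 2(ii) applies. So let $p=3$. By Lemma 2(iii) we may assume $|P|\ge9$.

The product of the orders of the abelian composition factors of a primitive group of degree $n$ is less than $n^{13/4}$ (\cite{Py}). So Lemma 2(ii) applies for $n\ge64$. If $n<64$, then $T$ is solvable. For $16\le n<64$ we have $|P|\le9$, except that $|P|\le81$ for $n=27$, and Lemma 2(ii) applies again.

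This leaves $n=9$, where $\kappa\le8$. There are at most $10$ classes of non-trivial $3$-elements, and at most two of them fix a point. Thus $\Sigma\le(2\cdot3^{-4}+10\cdot3^{-6})|U|$, and Lemma 2(i) applies.
\end{proof}

Now let $(H,V)$ be as in Theorem 2. Consider the pairs $(M,W)\ne(H,V)$ in which $M$ is subnormal in $H$ and $W$ is a faithful $M$-submodule of $V$. By Clifford's theorem they satisfy the hypothesis of Theorem 2. Let $\lambda$ and $\lambda_0$ be the largest values of $k(M,W)/|W|$ and of $k(M)/|W|$ on these pairs. For $V\ne0$ the pair $(1,0)$ shows that $\lambda,\lambda_0\ge1$.

\begin{prop}
If $V$ has an irreducible summand $U$ with $|U|\ne4,9$, then $k(H,V)\le\lambda|V|$ and $k(H)\le\lambda_0|V|$.
\end{prop}

\begin{proof}
We prove the first inequality. The proof of the second is the same, because always $k_x(C)\le k_x(C,W)$. Let $\bar H$ be the group induced by $H$ on $U$. If $k(\bar H,U)\le|U|$, we are done by (4). So by Proposition 1 and the $k(GV)$-theorem, we may assume that $U$ is imprimitive and that $p$ divides $|\bar H|$.

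Consider any system of imprimitivity $U=U_1\oplus\dots\oplus U_n$ with $n\ge2$. Let $T=H/C$ be the permutation group induced on it, and let $L$ be the group induced on $U_1$ by the stabilizer of $U_1$. Put $\theta_1=1$. For $m\ge2$ let $\theta_m$ be the largest value of $k_x(C',U_1^m)/|U_1|^m$ over the $m$-cycles $(x,C')$ of $L$ with subnormal projection. For $t=gC\in T$ let $\theta(t)$ be the product of the $\theta_m$ over the cycle lengths of $t$.

Apply (4) successively to the non-trivial cycles of $t$. The subgroup of $C$ which remains at the end is normal in $C$ and faithful on the rest of $V$. Therefore
\begin{equation}
k_g(C,V)\le\lambda|V|\,\theta(t).
\end{equation}
Suppose that $L$ is thin, so that $w(t)\theta(t)\le1$. Let $\xi$ run over representatives of the $T$-orbits on $\Irr(\hat VC)$. Lemma 3 gives
\[ k(H,V)\le\sum_\xi k(T_\xi)\le\sum_\xi\frac1{|T_\xi|}\sum_{t\in T_\xi}w(t)=\frac1{|T|}\sum_{t=gC}w(t)\,k_g(C,V)\le\lambda|V|. \]
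So we may assume that no system of imprimitivity has a thin group $L$.

Take a system whose summands are primitive, and coarsen it step by step with primitive permutation groups at each step. Let $p\ge5$, and consider the first stage at which the group induced on a summand has order divisible by $p$. By Propositions 2 and 3(iii), this summand is $U$ itself, and Proposition 4 gives $k(\bar H,U)\le|U|$.

Let $p\le3$. By Proposition 2 the primitive summands have order $3$ or $4$; order $2$ is impossible since $U$ is irreducible. By Proposition 3 the group $T$ induced on them is primitive. If $p=3$, Proposition 4 applies.

We are left with $p=2$, $|U_1|=4$, and $T$ primitive and solvable. By Lemma 4, $\theta_2\le3/8$ and $\theta_m\le12/4^m$. By (3) and (9), it suffices to show that
\[ \Theta=\frac1{|T|}\sum_{st=ts}\ \min_{t'\in\langle s,t\rangle}\theta(t') \]
is at most $1$. For $T=C_3$, $S_3$, $A_4$, $S_4$, the sum $|T|\Theta$ is at most
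\[ 1+8\cdot\tfrac3{16},\quad 1+9\cdot\tfrac38+8\cdot\tfrac3{16},\quad1+32\cdot\tfrac3{16}+15\cdot\tfrac9{64},\quad1+18\cdot\tfrac38+32\cdot\tfrac3{16}+69\cdot\tfrac9{64} \]
respectively. So $\Theta\le1$ for $n=3,4$.

For $n\ge5$ we have $\Theta\le1/n+k(T)(3/8)^{\mu/2}$, where $\mu$ is the minimal degree of $T$. As $T$ is affine, Theorem 2(ii) bounds $k(T)$. If $n$ is prime, then $k(T)\le n$ and $\mu\ge n-1$. If $n=8$ or $9$, then $k(T)\le11$ and $\mu\ge6$. If $n\ge16$, then $k(T)\le n^{1.17}$ and $\mu\ge n/2$. In each case $\Theta\le1$.

Finally let $n=2$. Let $\bar C\le S_3\times S_3$ be the image of $C$, and let $g\in\bar H\setminus\bar C$. If $|\bar C|_2=4$, then in the proof of Lemma 4(iii) half of the elements $\bar x'$ have order $4$. They contribute at most $2+2$ instead of $4+2$, so $k_g(\bar C,U)\le5$. Hence (9) holds with $\theta_2=5/16$, and $\Theta\le(1+15/16)/2$.

Otherwise we use $k(\bar H,U)\le(k(\bar C,U)+3k_g(\bar C,U))/2$. By (3) and Lemmas 1(ii) and 4(iii), this is at most $(14+3\cdot6)/2$ if $|\bar C|_2=2$, and at most $(16+3\cdot4)/2$ if $|\bar C|_2=1$. So $k(\bar H,U)\le|U|$.
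\end{proof}

\section{Subgroups of $GL(2,p)^n$ and proofs of the theorems}

Let $p\le3$ and $U=\FF_p^2$. For every $C\le GL(2,p)$ we have
\begin{equation}
k(C,U)\le p^2+p-1,\qquad k(C)\le p^2.
\end{equation}
For $p'$-groups this follows from the $k(GV)$-theorem. For $p=2$ the groups $C_2$ and $S_3$ give $k(C,U)=5$. For $p=3$ the groups $C_3$, $C_6$, $S_3$, $D_{12}$, $SL(2,3)$ and $GL(2,3)$ give $10$ or $11$, and each has at most $8$ classes.

For $u\in GL(2,p)^n$ let $\wt(u)$ be the number of non-trivial coordinates of $u$. Put $\beta=1/(p+1)$.

\begin{prop}
Let $p\le3$, and let $H$ be any subgroup of $GL(2,p)^n$, with Sylow $p$-subgroup $P$. Then
\[ k(H,U^n)\le p^{2n}\sum_{u\in P}\beta^{\wt(u)}\le p^{2n}s(H). \]
\end{prop}

\begin{proof}
Let $R=O_{p'}(GL(2,p))$ and $N=H\cap R^n$. Then $NP$ is normal in $H$, so the Sylow $p$-subgroups of $H$ are the $N$-conjugates of $P$. The proportion of them which contain a given $u\in P$ is $|N:C_N(u)|^{-1}\ge\beta^{\wt(u)}$. This proves the second inequality.

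We prove the first by induction on $n$. Let $C$ be the kernel of the projection of $H$ to the first $n-1$ coordinates, and let $\wt'(u)$ be the weight of the projection of $u$. In each $H$-orbit on $\Irr(\hat UC)$ choose $\xi$ such that $P_\xi$ is a Sylow $p$-subgroup of $H_\xi$. By Gallagher's bound and induction,
\[ k(H,U^n)\le\sum_\xi k(H_\xi/C,U^{n-1})\le p^{2n-2}E,\qquad\text{where }E=\sum_\xi\ \sum_{u\in P_\xi C/C}\beta^{\wt'(u)}. \]
Let $P_0$ be the subgroup of elements of $P$ with trivial last coordinate, and put
\[ a=\sum_{u\in P_0}\beta^{\wt'(u)},\qquad b=\sum_{u\in P\setminus P_0}\beta^{\wt'(u)}. \]
We must show $E\le p^2(a+\beta b)$.

If $p$ divides $|C|$, then $P=P_0\times(P\cap C)$ and $b=(p-1)a$. By (10),
\[ E\le(p^2+p-1)a\le\frac{2p^3}{p+1}\,a=p^2(a+\beta b). \]

Let $C$ be a $p'$-group, so that $k(C,U)\le p^2$. We may assume $P\ne P_0$. Then $P$ acts on $\Irr(\hat UC)$ through $P/P_0\cong C_p$, with at most $p$ fixed points by Lemma 1(ii). So there are at most $2p-1$ orbits, and $E\le(2p-1)a+pb$.

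The function $\beta^{\wt'}$ on $C_p^{n-1}$ has non-negative Fourier coefficients. Hence its sum over a coset of $P_0$ is at most its sum over $P_0$, and $b\le(p-1)a$. Therefore
\[ p^2(a+\beta b)-E\ge(p-1)^2a-\frac{p}{p+1}\,b\ge0. \qedhere \]
\end{proof}

\noindent{\bf Proof of Theorem 2.} Suppose that $V$ has an irreducible summand of order different from $4$ and $9$. Then all three assertions follow from Proposition 5 and induction, since $s(M)\le s(H)$ for subnormal $M$. Otherwise $V=0$, or $p\le3$ and $H\le GL(2,p)^n$ with $V=U^n$. In the latter case (i) is Proposition 6, while (ii) and (iii) follow from (3), (4) and (10). \hfill$\blacksquare$

\bigskip

\noindent{\bf Proof of Theorem 1.} Fong's reductions preserve the decomposition matrix (\cite{Fe}, Chapter X). So we may assume that $Z=O_{p'}(G)$ is central, and that $\Irr(B)$ consists of all irreducible characters of $G$ over some $\nu\in\Irr(Z)$.

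Put $Q=O_p(G)$ and $H=G/QZ$. Then $O_p(H)=1$, and $H$ is faithful on $V_0=\Irr(Q/\Phi(Q))$. Hence $H$ is faithful on the direct sum $V$ of the composition factors of $V_0$. By (2), $k(H,V_0)\le k(H,V)$. Gallagher's bounds and Theorem 2(i) now give
\[ k(B)\le k(G/Z)\le|\Phi(Q)|\,k(H,V_0)\le|Q|\,s(H)=s(G). \]

Let $C_B$ be the Cartan matrix, and let $v$ be the vector of degrees of the irreducible Brauer characters $\varphi$ in $B$. Then $C_Bv$ is the vector of degrees of the projective indecomposable characters $\Phi_\varphi$, and ${}^tv\,C_Bv=|G:Z|$. Therefore
\[ \rho(B)\ge\frac{{}^tv\,C_B^2v}{{}^tv\,C_Bv}=\frac1{|G:Z|}\sum_\varphi\Phi_\varphi(1)^2. \]

Let $P$ be a Sylow $p$-subgroup of $G$, and let $\Psi$ be the character induced from $1_P\times\nu\in\Irr(P\times Z)$. All constituents of $\Psi$ lie in $B$, and $(\Psi,\Phi_\varphi)=\Phi_\varphi(1)/|P|$. The decomposition numbers are non-negative integers, and no row of the decomposition matrix is zero. So
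\[ \sum_\varphi(\Psi,\Phi_\varphi)^2=\sum_\varphi\Big(\sum_\chi d_{\chi\varphi}(\Psi,\chi)\Big)^2\ge(\Psi,\Psi). \]
By Mackey's formula $(\Psi,\Psi)$ is the number of $(PZ,PZ)$-double cosets, which is $|G:Z|\,s(G)/|P|^2$. Hence $\rho(B)\ge s(G)\ge k(B)$. \hfill$\blacksquare$

\begin{rem}
{\rm The proof shows that a $p$-solvable group $G$ with $O_{p'}(G)=1$ satisfies $k(G)\le s(G)$. That is, its class number is at most the average order of the intersection of two Sylow $p$-subgroups.}
\end{rem}

\end{document}
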